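# On a short proof of the wide-$(s)$ characterizations of certain classes of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wide-$(s)$ sequences are the bounded basic sequences dominating the summing basis. H. Rosenthal showed that the weakly compact, Tauberian, strongly Tauberian and super-Tauberian operators can each be recognized by their action on $(1+\varepsilon)$-wide-$(s)$ sequences. We derive all four characterizations, with the same constants, from one inequality in the bidual, obtained by a single use of Mazur's method. The sequences produced are normalized. For a non-Tauberian operator, their images can be made both norm-convergent and uniformly small.

## §1. Introduction

A bounded basic sequence $(b_j)$ is wide-$(s)$ when convergence of $\sum c_jb_j$ forces convergence of $\sum c_j$. These sequences go back to I. Singer [S]. H. Rosenthal [R] quantified the notion and used it to characterize four classes of operators. Our aim is a short, self-contained proof of these characterizations, which we collect in Theorem 1. That theorem contains Theorems 11′ and 5′ and Propositions 22 and 20 of [R], together with the strengthening given after Proposition 20. (Numbers refer to the arXiv version.)

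The proof in [R] refines a sequence in several stages. Two lemmas on norming subspaces give a basic subsequence. A second induction, which uses a functional in $X^{***}$ and chooses vectors and functionals alternately, bounds the sums of the coefficients. Translation, convex blocking and a further selection bring the constant down to $1+\varepsilon$. The Tauberian case needs an induction of its own, and the strongly Tauberian case passes through triangular arrays.

We replace these stages by one selection, Theorem 2. Given $G\in X^{**}\sim X$ and $C>1$, we choose $b_1,b_2,\dots$ in $X$ so that
$$\Big\|\sum_{j\le k}c_jb_j+\Big(\sum_{j>k}c_j\Big)G\Big\|\le C\Big\|\sum_jc_jb_j\Big\| \tag{1}$$
for all $k\ge0$ and all finitely supported $(c_j)$. Read modulo $X$, this bounds the sums $\sum_{j>k}c_j$. The triangle inequality then bounds the basis constant. Each $b_j$ is only required to lie in a weak\* neighborhood of $G$ determined by its predecessors, so conditions on its norm and its image can be imposed in the same step.

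The device behind (1) is classical. The inequality says that the partial sum projections of $G,\ b_1-G,\ b_2-G,\dots$ have norm at most $C$ on the span of the $b_j$. Applying Mazur's method in the bidual, after translating by a weak\* cluster point, is the idea of A. Pełczyński's proof of the Eberlein–Šmulian theorem [P]; see also [AlK, §1.5]. What we add is the observation that, written as (1), it gives both of Rosenthal's constants at once and serves all four classes of operators. The two auxiliary facts, Lemmas 3 and 4, are variants of Lemma 23 and formula (27) of [R], and we prove both.

The addendum to Theorem 1(b) gives slightly more than [R]. There, convergent and uniformly small images are obtained for $(2+\varepsilon)$-wide-$(s)$ sequences, and the remark preceding Proposition 18 asks whether $1+\varepsilon$ is possible. We show that it is, by restricting the operator to a subspace. The restriction is suggested by the proof of [R, Corollary 8], a perturbation result originating with M. González and V. M. Onieva [GO]. The super-Tauberian case, where we use ultrapowers as in [GM] and [R], then takes a single transfer.

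Corollaries 5, 6 and 7 recover Theorems 11, 12 and 21 of [R]. The first contains the triangular arrays of R. C. James [J] and D. P. and V. D. Milman [MM]. For short proofs of related characterizations of reflexive spaces, see [O] and [AcK, Lemma 1.1].

## §2

Let $X,Y$ be real or complex Banach spaces, not necessarily separable, and let $T\in\mathcal L(X,Y)$. We regard $X$ as a subspace of $X^{**}$. We write $Ba\,X$ for the closed unit ball and $[\,\cdot\,]$ for closed linear span. Our tools are the Hahn–Banach, Alaoglu and Goldstine theorems, and the fact that $T$ is weakly compact iff $T^{**}X^{**}\subset Y$ [DS, VI.4.2].

**Definition 1.** A finite or infinite sequence $(b_j)$ is *$\lambda$-wide-$(s)$* if $\|b_j\|\le\lambda$ for all $j$ and, whenever $x=\sum_{j=1}^nc_jb_j$ and $1\le k\le n$,
$$\Big|\sum_{j=k}^nc_j\Big|\le\lambda\|x\|\qquad\text{and}\qquad\Big\|\sum_{j=1}^kc_jb_j\Big\|\le2\lambda\|x\|.$$

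The first inequality gives $|c_j|\le2\lambda\|x\|$ for every $j$. By the usual criterion for basic sequences and uniform boundedness, an infinite sequence is wide-$(s)$ iff it is $\lambda$-wide-$(s)$ for some $\lambda$. Sequences are infinite unless a length is specified.

**Definition 2.** Let $\widetilde T:X^{**}/X\to Y^{**}/Y$ be the map induced by $T^{**}$. The operator $T$ is *Tauberian* if $\widetilde T$ is one-to-one, and *strongly Tauberian* if $\widetilde T$ is bounded below. It is *super-Tauberian* if its ultrapower $T_{\mathcal U}:X_{\mathcal U}\to Y_{\mathcal U}$ is Tauberian.

Here $\mathcal U$ is a fixed free ultrafilter on $\mathbb N$. The space $X_{\mathcal U}$ consists of the bounded sequences $(x^m)$ in $X$, with seminorm $\lim_{\mathcal U}\|x^m\|$, modulo those of seminorm zero. The operator $T_{\mathcal U}$ acts coordinatewise.

**Theorem 1** (Rosenthal). *Let $T\in\mathcal L(X,Y)$, and let $\lambda>1$ be arbitrary.*

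*(a) $T$ is non-weakly compact iff there is a $\lambda$-wide-$(s)$ sequence $(b_j)$ in $X$ with $(Tb_j)$ wide-$(s)$.*

*(b) $T$ is non-Tauberian iff there is a $\lambda$-wide-$(s)$ sequence $(b_j)$ in $X$ with $(Tb_j)$ norm-convergent.*

*(c) $T$ is non-strongly Tauberian iff for each $\varepsilon>0$ there is a $\lambda$-wide-$(s)$ sequence $(b_j)$ in $X$ with $\operatorname{diam}\{Tb_j\}<\varepsilon$.*

*(d) $T$ is non-super-Tauberian iff for each $\varepsilon>0$ and each $n$ there is a $\lambda$-wide-$(s)$ sequence $(b_j)_{j=1}^n$ in $X$ with $\operatorname{diam}\{Tb_j\}<\varepsilon$.*

*In every case $(b_j)$ can be taken normalized. In (b) and (d), given $\varepsilon>0$, we can also arrange that $\|Tb_j\|\le\varepsilon$ for all $j$.*

Since $\lambda$ is arbitrary, the direct implications hold with $\lambda=1+\varepsilon$, while any one constant suffices for the converses. All the direct implications rest on the following selection.

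**Theorem 2.** *Let $G\in X^{**}\sim X$, $d=\operatorname{dist}(G,X)$ and $C>1$. Let $A_1,A_2,\dots$ be subsets of $X$, each having $G$ in its weak\* closure. Then there are $b_j\in A_j$ such that, whenever $x=\sum_{j=1}^nc_jb_j$ and $0\le k\le n$,*
$$\Big|\sum_{j>k}c_j\Big|\le\frac Cd\,\|x\|\qquad\text{and}\qquad\Big\|\sum_{j\le k}c_jb_j\Big\|\le C\Big(1+\frac{\|G\|}d\Big)\|x\|. \tag{2}$$
*If $T^{**}G\notin Y$, we can arrange that $(Tb_j)$ also satisfies (2), with $T^{**}G$ and $\operatorname{dist}(T^{**}G,Y)$ in place of $G$ and $d$.*

*Proof.* We begin with Mazur's step. Given a finite-dimensional subspace $E\subset X^{**}$ and $0<\theta<1$, there is a weak\* neighborhood $V$ of $G$ such that
$$\theta\|z\|\le\|z+c(b-G)\|\quad\text{for all } z\in E,\ b\in V\cap X\text{ and scalars } c. \tag{3}$$
To see this, put $\delta=(1-\theta)/2$. By compactness there is a finite set $F\subset Ba\,X^*$ with $\max_{f\in F}|z(f)|>1-\delta$ for every unit vector $z\in E$. Let
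$$V=\{H\in X^{**}:|(H-G)(f)|<\delta d/2\text{ for all }f\in F\}.$$
It suffices to check (3) when $\|z\|=1$. If $|c|\ge2/d$, the right side is at least $|c|d-1\ge1$. If $|c|<2/d$, evaluation at a suitable $f\in F$ shows that it is at least $1-2\delta=\theta$.

Now fix numbers $0<\theta_j<1$ with $\prod_j\theta_j\ge1/C$. Choose successively $b_j\in A_j\cap V_j$, where $V_j$ is given by (3) for $E=[G,b_1,\dots,b_{j-1}]$ and $\theta=\theta_j$. For $x=\sum_{j=1}^nc_jb_j$, put
$$z_k=\sum_{j\le k}c_jb_j+\Big(\sum_{j>k}c_j\Big)G\qquad(0\le k\le n).$$
Then $z_j=z_{j-1}+c_j(b_j-G)$, so $\theta_j\|z_{j-1}\|\le\|z_j\|$ by (3). Since $z_n=x$, we get $\|z_k\|\le C\|x\|$, which is (1). Hence
$$d\,\Big|\sum_{j>k}c_j\Big|=\operatorname{dist}(z_k,X)\le C\|x\|.$$
This is the first half of (2). The second follows on subtracting $(\sum_{j>k}c_j)G$ from $z_k$.

If $T^{**}G\notin Y$, apply (3) also in $Y$, to $T^{**}G$, the subspace $[T^{**}G,Tb_1,\dots,Tb_{j-1}]$ and $\theta_j$. This gives a neighborhood $V_j'$ of $T^{**}G$. As $T^{**}$ is weak\* continuous, we may choose $b_j$ in $A_j\cap V_j\cap(T^{**})^{-1}V_j'$. The same computation then applies to $(Tb_j)$. ∎

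The first of the next two lemmas supplies the sets $A_j$. The second gives the converse implications.

**Lemma 3.** *Let $G\in X^{**}$ with $\|G\|=1$, let $y\in Y$, and let $r>\|T^{**}G-y\|$. Then $G$ is in the weak\* closure of*
$$A=\{x\in X:\|x\|=1,\ \|Tx-y\|<r\}.$$

*Proof.* Fix $s$ with $\|T^{**}G-y\|<s<r$, and let $V$ be a convex weak\* neighborhood of $G$. By Goldstine's theorem, $G$ is in the weak\* closure of the convex set $W=V\cap Ba\,X$. If $\|Tw-y\|\ge s$ throughout $W$, separation gives a norm-one $y^*\in Y^*$ with $\operatorname{Re}y^*(Tw-y)\ge s$ on $W$. Passing to the weak\* limit yields $\|T^{**}G-y\|\ge s$, which is false. So some $x_V\in W$ has $\|Tx_V-y\|<s$.

The net $(x_V)$ tends weak\* to $G$, so $\|x_V\|\to1$ by weak\* lower semicontinuity of the norm. Thus $x_V/\|x_V\|$ tends weak\* to $G$ and eventually lies in $A$. ∎

**Lemma 4.** *If $G\in X^{**}$ is a weak\* cluster point of a $\lambda$-wide-$(s)$ sequence $(b_j)$ in $X$, then $\operatorname{dist}(G,X)\ge1/(2\lambda)$.*

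*Proof.* We use the familiar double limit argument. By Definition 1 and the Hahn–Banach theorem, there are $f_i\in X^*$ with $\|f_i\|\le\lambda$ such that $f_i(b_j)$ is $1$ for $j\ge i$ and $0$ for $j<i$. Thus $G(f_i)=1$. A weak\* cluster point $f\in X^*$ of $(f_i)$ vanishes on every $b_j$, so $G(f)=0$. For $x\in X$ it follows that
$$1=G(f_i-f)\le2\lambda\|G-x\|+|(f_i-f)(x)|,$$
and the infimum over $i$ of the last term is $0$. ∎

*Proof of Theorem 1.*

*The direct implications in (a)–(c).* Let $\xi$ be a non-zero element of $X^{**}/X$. Take a representative of $\xi$ of norm less than $\lambda\|\xi\|$, and let $G$ be its normalization. Then $\|G\|=1$, and $d=\operatorname{dist}(G,X)$ satisfies $1/\lambda<d\le1$.

Given $y\in Y$ and numbers $r_j>\|T^{**}G-y\|$, apply Theorem 2 with $C=\lambda d$, taking for $A_j$ the set in Lemma 3 with $r=r_j$. The constants in (2) are $\lambda$ and $\lambda(d+1)\le2\lambda$. We obtain a normalized $\lambda$-wide-$(s)$ sequence $(b_j)$ with
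$$\|Tb_j-y\|<r_j\quad\text{for all }j,$$
and with $(Tb_j)$ wide-$(s)$ if $\widetilde T\xi\ne0$. It remains to choose $\xi$, $y$ and $r_j$.

(a) Take $\xi$ with $\widetilde T\xi\neq0$, $y=0$ and $r_j=\|T\|+1$.

(b) Take $\xi\ne0$ with $\widetilde T\xi=0$, $y=T^{**}G\in Y$ and $r_j=2^{-j}\varepsilon/(2\lambda)$, where $\varepsilon>0$ is arbitrary.

(c) Take $\xi$ with $\|\widetilde T\xi\|<\frac\varepsilon3\|\xi\|$, then $y\in Y$ with $\|T^{**}G-y\|<\varepsilon/3$, and $r_j=\varepsilon/3$.

*The converses in (a)–(c).* Let $G$ be a weak\* cluster point of a $\lambda$-wide-$(s)$ sequence $(b_j)$, and put $\xi=G+X$. Then $\|\xi\|\ge1/(2\lambda)$ by Lemma 4, and $T^{**}G$ is a weak\* cluster point of $(Tb_j)$. If $(Tb_j)$ is wide-$(s)$, then $\widetilde T\xi\ne0$ by Lemma 4 applied in $Y$. If $(Tb_j)$ converges, then $\widetilde T\xi=0$. If $\operatorname{diam}\{Tb_j\}<\varepsilon$, then $\|\widetilde T\xi\|\le\|T^{**}G-Tb_1\|\le\varepsilon$. These statements give the three converses.

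*Small images in (b).* Keep $(b_j)$, $y$ and $r_j$ as chosen for (b), and let $Z=[b_j-b_1:j\ge2]$. The finite sums $x=\sum c_jb_j$ with $\sum c_j=0$ are dense in $Z$, and they satisfy
$$\|Tx\|=\Big\|\sum c_j(Tb_j-y)\Big\|\le2\lambda\|x\|\sum r_j\le\varepsilon\|x\|.$$
So $\|T|Z\|\le\varepsilon$. Let $H\in Z^{**}$ be a weak\* cluster point of $(b_j-b_1)$. By Lemma 4, $(b_j)$ has no weak cluster point in $X$, so $H\notin Z$. But $(T|Z)^{**}H=y-Tb_1\in Y$. Thus $T|Z$ is non-Tauberian, and (b) applied to $T|Z$ gives the required normalized sequence.

*Part (d).* Suppose $T_{\mathcal U}$ is non-Tauberian. Fix $n$, $\varepsilon>0$ and $1<\mu<\lambda$. By what was just proved, $X_{\mathcal U}$ contains a normalized $\mu$-wide-$(s)$ sequence $(b_j)$ with $\|T_{\mathcal U}b_j\|\le\varepsilon/4$. Represent each $b_j$ by unit vectors $(b_j^m)_m$.

The functions $c\mapsto\|\sum_{j\le n}c_jb_j^m\|$ are $1$-Lipschitz on the unit sphere of $\ell^1_n$. They therefore converge there uniformly along $\mathcal U$ to $\|\sum_{j\le n}c_jb_j\|$, which has a positive minimum. Hence the ratio of these two norms tends to $1$ uniformly in $c\ne0$. Since $\mu<\lambda$, for $\mathcal U$-almost all $m$ the sequence $(b_j^m)_{j=1}^n$ is $\lambda$-wide-$(s)$ and $\|Tb_j^m\|\le\varepsilon/3$ for $j\le n$. This proves the direct implication and its addendum.

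Conversely, for each $m$ let $(b_j^m)_{j=1}^m$ be $\lambda$-wide-$(s)$ with image of diameter less than $1/m$. Put $b_j^m=0$ for $j>m$, and let $b_j\in X_{\mathcal U}$ be the class of $(b_j^m)_m$. The inequalities of Definition 1 pass to the limit, so $(b_j)$ is $\lambda$-wide-$(s)$. The sequence $(T_{\mathcal U}b_j)$ is constant, so $T_{\mathcal U}$ is non-Tauberian by (b). ∎

*Remark.* Some of these results are also phrased in [R] for wide-$(c)$ sequences, that is, semi-normalized basic sequences with bounded partial sums. To translate, put $e_1=b_1$, $e_j=b_j-b_{j-1}$ and $t_k=\sum_{j=k}^nc_j$. Then
$$\sum_{j\le k}t_je_j=\sum_{j<k}c_jb_j+t_kb_k\qquad(1\le k\le n).$$
This identity gives Singer's observation that $(b_j)$ is wide-$(s)$ iff $(e_j)$ is wide-$(c)$, with constants depending only on each other. It applies to finite sequences as well. In (b), passing first to a subsequence of $(b_j)$ gives $\sum\|Te_j\|<\infty$.

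We finish with three consequences. The first is Theorem 1(a) for the identity operator.

**Corollary 5.** *If $X$ is non-reflexive and $\varepsilon>0$, then $X$ contains a normalized $(1+\varepsilon)$-wide-$(s)$ sequence.*

Such a sequence and the functionals $f_i$ from the proof of Lemma 4 form James's triangular array.

**Corollary 6.** *Let $(x_i)$ be a bounded sequence in $X$ with a weak\* cluster point $G\notin X$. Let $d=\operatorname{dist}(G,X)$ and $\varepsilon>0$. Then some subsequence $(b_j)$ is basic with constant at most $1+\|G\|/d+\varepsilon$ and satisfies*
$$\Big|\sum_{j=k}^nc_j\Big|\le\Big(\frac1d+\varepsilon\Big)\Big\|\sum_{j=1}^nc_jb_j\Big\|$$
*for all $1\le k\le n$ and all scalars $c_j$.*

*Proof.* Apply Theorem 2 with $A_j=\{x_i:i\ge j\}$ and $C$ close to $1$. Then $b_j=x_{i_j}$ with $i_j\ge j$. Pass to a subsequence on which $i_j$ is strictly increasing; this preserves (2). ∎

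In the last statement, $X^\perp\subset X^{***}$ and $X^{*\perp}\subset X^{****}$ are the annihilators of $X$ and $X^*$.

**Corollary 7.** *The following are equivalent.*

1. *$T$ is strongly Tauberian; that is, for some $\delta>0$, $\operatorname{dist}(T^{**}G,Y)\ge\delta\operatorname{dist}(G,X)$ for all $G\in X^{**}$.*
2. *For each $\lambda>1$ there is a $\beta$ such that the image under $T$ of any $\lambda$-wide-$(s)$ sequence has a $\beta$-wide-$(s)$ subsequence.*
3. *Such a $\beta$ exists for at least one $\lambda>1$.*
4. *$T^{***}Y^\perp=X^\perp$.*
5. *$T^{****}|X^{*\perp}$ is bounded below.*
6. *$T^{**}$ is strongly Tauberian.*

*Proof.* Assume 1), and let $G$ be a weak\* cluster point of a $\lambda$-wide-$(s)$ sequence $(b_j)$. The sequence $(Tb_j)$ is bounded by $\lambda\|T\|$. By Lemma 4, its cluster point $T^{**}G$ has distance at least $\delta/(2\lambda)$ from $Y$. Corollary 6 now gives 2), which trivially implies 3). A $\beta$-wide-$(s)$ sequence has diameter at least $1/\beta$, so 3) implies 1) by Theorem 1(c).

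The rest is standard duality (cf. [GST, §1]). The adjoint $(\widetilde T)^*$ is the map $T^{***}:Y^\perp\to X^\perp$. It is onto iff $\widetilde T$ is bounded below, so 1) and 4) are equivalent. The decompositions $X^{***}=X^*\oplus X^\perp$ and $Y^{***}=Y^*\oplus Y^\perp$ identify this adjoint, up to isomorphisms, with $\widetilde{T^*}$. Applying the same observations to $T^*$, we see that
$$(\widetilde T)^{**},\qquad(\widetilde{T^*})^*=T^{****}|X^{*\perp},\qquad\widetilde{T^{**}}$$
agree up to isomorphisms. The first is bounded below iff $\widetilde T$ is. Hence 1), 5) and 6) are equivalent. ∎

## References

[AcK] M. D. Acosta and V. Kadets, *A characterization of reflexive spaces*, Math. Ann. **349** (2011), 577–588.

[AlK] F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Graduate Texts in Math. 233, Springer, 2006.

[DS] N. Dunford and J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.

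[GM] M. González and A. Martínez-Abejón, *Supertauberian operators and perturbations*, Arch. Math. **64** (1995), 423–433.

[GO] M. González and V. M. Onieva, *Characterizations of Tauberian operators and other semigroups of operators*, Proc. Amer. Math. Soc. **108** (1990), 399–405.

[GST] M. González, E. Saksman and H.-O. Tylli, *Representing non-weakly compact operators*, Studia Math. **113** (1995), 265–282; arXiv:math/9404211.

[J] R. C. James, *Weak compactness and reflexivity*, Israel J. Math. **2** (1964), 101–119.

[MM] D. P. Milman and V. D. Milman, *Some properties of non-reflexive Banach spaces*, Mat. Sb. **65** (1964), 486–497.

[O] E. Oja, *A short proof of a characterization of reflexivity of James*, Proc. Amer. Math. Soc. **126** (1998), 2507–2508.

[P] A. Pełczyński, *A proof of Eberlein–Šmulian theorem by an application of basic sequences*, Bull. Acad. Polon. Sci. **12** (1964), 543–548.

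[R] H. Rosenthal, *On wide-$(s)$ sequences and their applications to certain classes of operators*, Pacific J. Math. **189** (1999), 311–338; arXiv:math/9610209.

[S] I. Singer, *Basic sequences and reflexivity of Banach spaces*, Studia Math. **21** (1962), 351–369.
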